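\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fbar}{\bar f}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\sgn}{sgn}

\title[A topological equivalence theorem]{A topological equivalence theorem for zero entropy loosely Bernoulli systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a topological version of the equivalence theorem of Katok and of Ornstein, Rudolph and Weiss. Any two infinite strictly ergodic systems whose measures are zero entropy loosely Bernoulli (loosely Kronecker) become first return maps to clopen subsets of a single Cantor system, after passing to extensions that are one-to-one both in measure and in category. No other Kakutani class admits such a theorem: every ergodic system that is not loosely Kronecker has continuum many pairwise inequivalent strictly ergodic models. We also determine the structure of minimal Feldman-Katok continuous systems. They are exactly the factors of first return maps of minimal mean equicontinuous systems.
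\end{abstract}
\maketitle

\section{Introduction}

An equivalence theorem states that all dynamical systems with a given intrinsic property are, in a prescribed sense, the same system. Ergodic theory has three classical results of this type. Systems with the same discrete spectrum are isomorphic \cite{HvN}, and so are Bernoulli shifts with the same entropy \cite{Orn}. The third result concerns \emph{Kakutani equivalence}, which identifies a transformation with its first return maps. Feldman \cite{Fel} used the edit distance $\fbar$ to define loosely Bernoulli systems. Katok \cite{Kat} and Ornstein, Rudolph and Weiss \cite{ORW} proved that those of zero entropy form a single Kakutani class. Its members are called \emph{loosely Kronecker}. They include rotations, finite rank systems, nilsystems and horocycle maps.

This paper is about the third theorem in topological dynamics. By a \emph{measure-preserving system} (MPS) we mean an ergodic automorphism of a non-atomic Lebesgue probability space. A \emph{topological dynamical system} (TDS) is a homeomorphism of a compact metric space. By the Jewett-Krieger theorem, each MPS has a \emph{strictly ergodic model}: a minimal TDS with only one invariant measure, which makes it isomorphic to the given MPS.

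Garc\'ia-Ramos and Kwietniak \cite{GRK} found the intrinsic property that singles out the models of loosely Kronecker systems. It is the vanishing of the Feldman-Katok pseudometric $\rho_{FK}$ of \cite{KL}, which means that any two orbits can be made close by deleting a small proportion of their points. They called such TDSs \emph{topologically loosely Kronecker}. Their theorem recognises these systems but does not relate them to one another. The measurable equivalence theorem does relate them, by maps that ignore the topology and say nothing about exceptional orbits.

The obvious topological statement is false. A Sturmian subshift and an odometer are not first return maps to clopen subsets of a common minimal system, and a nilsystem on a connected manifold has no proper clopen subsets to return to. We show that a small modification makes it true. Call a factor map between strictly ergodic TDSs \emph{slim} if it is a measure-theoretic isomorphism and is also almost one-to-one in the topological sense. Call two strictly ergodic TDSs \emph{almost Kakutani equivalent} if they have slim extensions which are the first return maps to two clopen subsets of one strictly ergodic Cantor system.

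\begin{theorem}[Theorems \ref{thm:equivalence} and \ref{thm:many} combined]\label{thm:main}\leavevmode
\begin{enumerate}
\item Any two infinite minimal topologically loosely Kronecker TDSs are almost Kakutani equivalent.
\item Every MPS which is not loosely Kronecker has continuum many strictly ergodic models, no two of which are almost Kakutani equivalent.
\end{enumerate}
\end{theorem}

Thus a MPS has a unique model up to almost Kakutani equivalence if and only if it is loosely Kronecker. In particular, the positive entropy part of the theory in \cite{ORW} has no such counterpart, even for Bernoulli shifts. The analogous statement for isomorphism also fails, already for discrete spectrum (Remark \ref{rem:sharp}).

The first part of Theorem \ref{thm:main} comes from a structure theorem. Minimal systems that are continuous for the Besicovitch pseudometric, known as \emph{mean equicontinuous}, are exactly the isomorphic extensions of group rotations \cite{LTY,DG}. We obtain the corresponding description for continuity with respect to $\rho_{FK}$, which for minimal systems is the same as being topologically loosely Kronecker.

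\begin{theorem}\label{thm:structure}
For an infinite minimal TDS $(X,T)$ the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is topologically loosely Kronecker;
\item there are a slim extension $(W,S)$ of the dyadic odometer and a clopen set $A\subset W$ whose first return map is a slim extension of $(X,T)$;
\item $(X,T)$ is a factor of the first return map to a clopen subset of a minimal mean equicontinuous TDS.
\end{enumerate}
\end{theorem}

First return maps were used in \cite[\S6.1]{GRK} to produce examples. Theorem \ref{thm:structure} says that, up to factors, every minimal example arises in this way from a mean equicontinuous system. For an infinite minimal subshift the result is a statement about words. Its words of length $n$ lie within $o(n)$ insertions and deletions of each other if and only if it is obtained by erasing one letter from a mean equicontinuous Toeplitz subshift (Corollary \ref{cor:erase}).

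To prove Theorem \ref{thm:structure} we insert pauses into orbits so that, at each scale, they nearly repeat a fixed block. A measurable construction may abandon the exceptional parts of an orbit. Here those parts must keep the structure of all smaller scales, or they would carry new invariant measures. We therefore never correct a delay in one jump. We spread it over many blocks of the previous scale, changing each by at most two steps.

\subsection{Related results}\label{sec:related}
Kakutani equivalence of Cantor minimal systems, with no extensions allowed, was studied by Giordano, Putnam and Skau \cite{GPS}. Allowing almost one-to-one extensions follows the idea of Adler and Marcus \cite{AM} for shifts of finite type, and of Boyle \cite{Boy} for flows over them. Isomorphic extensions were studied by Downarowicz and Glasner \cite{DG}. Ornstein and Smorodinsky \cite{OS} made time changes continuous, but their conjugating maps remain measurable. Trilles \cite{Tri} extended the characterisation in \cite{GRK} to flows.

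The closest earlier results concern the \emph{nearly continuous} Kakutani equivalence of del Junco, Rudolph and Weiss \cite{dJRW}, which asks for a homeomorphism between $G_\delta$ sets of full measure. Equivalence with the odometer in that sense was established separately for adding machines \cite{RR}, irrational rotations \cite{DR} and the Morse system \cite{DS}, among others. Dykstra and \c{S}ahin \cite[\S2]{DS} expressed the hope for a method covering all zero entropy loosely Bernoulli systems. Theorem \ref{thm:main} covers all their strictly ergodic models, but for a different relation. We do not claim that the residual set of singleton fibres has full measure, so we do not settle the nearly continuous question.

Changing time so that the columns of a tower follow one name is the idea behind the measurable theorem \cite{Kat,ORW}. Towers over clopen sets shrinking to a point are standard in Cantor dynamics \cite{GPS}. Our construction combines these two ideas, and it does not use the measurable equivalence theorem.

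\subsection{Organisation of the paper}
Section \ref{sec:basic} fixes notation and states the results we quote. Section \ref{sec:slim} introduces almost Kakutani equivalence. The structure and equivalence theorems are proved in Section \ref{sec:TLK}, and the inequivalent models are built in Section \ref{sec:other}. Section \ref{sec:examples} gives examples and consequences. Two routine proofs are postponed to the appendix.

\section{Basic definitions and notation}\label{sec:basic}

\subsection{Topological dynamics}
All metrics are denoted by $d$ and are bounded by $1$. A \textbf{Cantor system} is a TDS on a Cantor set. The \textbf{dyadic odometer} is the map $o\mapsto o+1$ on the group $\Z_2$ of $2$-adic integers.

Let $(W,S)$ be minimal and let $A\subset W$ be nonempty and clopen. The return time to $A$ is continuous, so the first return map $S_A$ is a minimal homeomorphism of $A$. We call $W_A=(A,S_A)$ a \textbf{first return system} of $W$. It is uniquely ergodic if and only if $W$ is, and then its measure is the normalised restriction of the measure of $W$.

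A factor map between minimal TDSs is \textbf{almost one-to-one} if some fibre is a singleton. In that case the points with singleton fibres form a dense $G_\delta$ set, and so do their preimages. A factor map between uniquely ergodic TDSs is \textbf{isomorphic} if it is a measure-theoretic isomorphism.

A TDS is \textbf{mean equicontinuous} if the Besicovitch pseudometric
\[
\rho_B(x,y)=\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy)
\]
is continuous on $X\times X$. This property passes to factors \cite{LTY}.

\begin{theorem}[{\cite[Theorem 2.1]{DG}, see also \cite{LTY}}]\label{thm:DG}
A minimal TDS is mean equicontinuous if and only if it is uniquely ergodic and is an isomorphic extension of a minimal equicontinuous TDS.
\end{theorem}

\subsection{Ergodic theory}
Two MPSs are \textbf{Kakutani equivalent} if they induce isomorphic transformations on some sets of positive measure. A MPS is \textbf{loosely Kronecker} if it is Kakutani equivalent to a rotation of a compact abelian group.

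For finite words $u,v$, let $\ed(u,v)$ be the least number of insertions and deletions turning $u$ into $v$. This is a metric, and it is subadditive under concatenation. For words of length $n$ put $\fbar_n(u,v)=\ed(u,v)/2n$. If $g$ maps $X$ to a finite alphabet, the \textbf{$g$-name} of length $n$ of a point $x$ is
\[
g^{[n]}(x)=g(x)g(Tx)\ldots g(T^{n-1}x).
\]

\begin{theorem}[Katok's criterion \cite{Kat}]\label{thm:katok}
A MPS $(X,\mu,T)$ is loosely Kronecker if and only if for every finite-valued measurable $g$, every $\eps>0$ and all large $n$ there is a word $w$ with $\mu\{x:\fbar_n(g^{[n]}(x),w)<\eps\}\ge1-\eps$.
\end{theorem}

We use the Jewett-Krieger theorem \cite{Jew,Kri} in the following form: every MPS has a strictly ergodic model on a Cantor set.

\subsection{The Feldman-Katok pseudometric}
An \textbf{$(n,\delta)$-match} of $y$ with $x$ is an increasing bijection $\pi$ between two subsets of $\{0,\ldots,n-1\}$ such that $d(T^iy,T^{\pi(i)}x)<\delta$ whenever $\pi(i)$ is defined. We write $|\pi|$ for the size of its domain. Following \cite{KL}, let $\fbar_{n,\delta}(y,x)$ be the minimum of $1-|\pi|/n$ over all such matches, and set
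\[
\rho_{FK}(y,x)=\inf\Big\{\delta>0:\limsup_{n\to\infty}\fbar_{n,\delta}(y,x)<\delta\Big\}.
\]
A TDS is \textbf{FK-continuous} if $\rho_{FK}$ is continuous, and \textbf{topologically loosely Kronecker} if $\rho_{FK}$ vanishes identically. By uniform continuity, the latter property passes to factors.

\begin{theorem}[{\cite[Theorem 1.1 and \S3.1]{GRK}}]\label{thm:GRK}
For an infinite minimal TDS the following are equivalent: it is FK-continuous; it is topologically loosely Kronecker; it is uniquely ergodic and its measure is loosely Kronecker.
\end{theorem}

We need matches of a length that does not depend on the points.

\begin{lemma}\label{lem:uniform}
Let $(X,T)$ be topologically loosely Kronecker and $0<\delta<1$. There is $N(\delta)$ such that for $N\ge N(\delta)$ any two points have an $(N,\delta)$-match $\pi$ with $|\pi|\ge(1-\delta)N$.
\end{lemma}

\begin{proof}
Each pair of points has, for some $n$, an $(n,\delta)$-match with $|\pi|\ge(1-\delta/2)n$. For fixed $n$ this is an open condition. By compactness we can always take $n\le N_0$ for some $N_0$. Cut the first $N$ steps of the $T\times T$-orbit of a pair into consecutive segments carrying such matches, leaving at most $N_0$ steps at the end. Together they form a match of size at least $(1-\delta/2)(N-N_0)$. This is at least $(1-\delta)N$ when $N\ge2N_0/\delta$.
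\end{proof}

\section{Almost Kakutani equivalence}\label{sec:slim}

All TDSs in this section are infinite.

\begin{definition}
A factor map between strictly ergodic TDSs is \textbf{slim} if it is isomorphic and almost one-to-one. Strictly ergodic TDSs $X$ and $Y$ are \textbf{almost Kakutani equivalent} if there are a strictly ergodic Cantor system $W$, nonempty clopen sets $A,B\subset W$, and slim factor maps $W_A\to X$ and $W_B\to Y$.
\end{definition}

Almost Kakutani equivalent systems have Kakutani equivalent measures. The next two statements are proved in the appendix.

\begin{lemma}\label{lem:slim}\leavevmode
\begin{enumerate}
\item A composition of slim maps is slim.
\item Let $\varphi\colon W'\to W$ be a factor map between minimal TDSs, and let $A\subset W$ be nonempty and clopen. Then $\varphi$ is slim if and only if its restriction $W'_{\varphi^{-1}A}\to W_A$ is slim.
\item Let $Z\to Y$ be slim and let $Z'\to Y$ be a factor map with $Z'$ strictly ergodic. The fibre product $Z\times_YZ'$ has a unique minimal subset, and its projection onto $Z'$ is slim.
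\item Every strictly ergodic TDS has a slim extension which is a Cantor system.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:relation}
Almost Kakutani equivalence is an equivalence relation.
\end{proposition}

\section{Topologically loosely Kronecker systems}\label{sec:TLK}

\subsection{Following a delay at bounded speed}
In the next lemma, $s_j$ is the displacement we would like to give to the $j$-th cut of an orbit segment, and $t_j$ is the displacement we actually give it.

\begin{lemma}\label{lem:chase}
Let $V\ge1$, $q\ge2V+2$ and $e$ be integers with $|e|\le V$. Let $J\subset\{0,\ldots,q-1\}$ omit at most $V$ indices, and let $(s_j)_{j\in J}$ be the difference of two nondecreasing sequences in $\{0,\ldots,V\}$. Then there are integers $t_0,\ldots,t_q$ with
\[
t_0=t_1=0,\qquad t_{q-1}=t_q=e,\qquad|t_{j+1}-t_j|\le1,
\]
such that all but at most $9V$ indices $0\le j<q$ belong to $J$ and satisfy $t_j=t_{j+1}=s_j$.
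\end{lemma}

\begin{proof}
Put $u_0=0$. For $1\le j<q-2V-1$ put $u_j=s_j$ if $j\in J$, and $u_j=u_{j-1}$ otherwise. For $q-2V-1\le j<q$ put $u_j=e$. Then $|u_j|\le V$ and $\sum_j|u_j-u_{j-1}|\le4V$. Define
\[
t_0=0,\qquad t_{j+1}=t_j+\sgn(u_j-t_j).
\]
We have $t_1=0$ and $|t_j|\le V$ for all $j$. The last $2V+1$ targets equal $e$, so $t_{q-1}=t_q=e$. For $j\ge1$,
\begin{align*}
|u_j-t_{j+1}|&=|u_j-t_j|-|t_{j+1}-t_j|\\
&\le|u_{j-1}-t_j|+|u_j-u_{j-1}|-|t_{j+1}-t_j|.
\end{align*}
Summing over $j$ gives $\sum_j|t_{j+1}-t_j|\le4V$. Hence $t_j=t_{j+1}=u_j$ for all but $4V$ indices. Discarding also the indices outside $J$, the index $0$ and the last $2V+1$ indices, we lose at most $7V+2\le9V$ in total.
\end{proof}

\subsection{Orbits with pauses}
Fix a strictly ergodic Cantor system $(X,T)$ with measure $\mu$, and a point $x_*\in X$. We do not yet assume that $X$ is topologically loosely Kronecker.

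Give $K=X\times\{0,1\}$ the maximum metric. A finite or two-sided sequence $(x_i,a_i)$ in $K$ is a \textbf{padded orbit} if $x_{i+1}=T^{a_i}x_i$ for all relevant $i$. Its \textbf{active} entries are those with $a_i=1$. They list consecutive points of a $T$-orbit, and the other entries are pauses. The \textbf{weight} of a finite padded orbit is its number of active entries, and its \textbf{initial point} is the first $x_i$.

Let $h_0$ be a power of two and let $3\le m_0\le h_0-2$. We shall choose powers of two $q_n\ge4$ and put
\[
h_{n+1}=q_nh_n,\qquad m_{n+1}=q_nm_n.
\]
We shall also choose clopen sets $X=G_0\supset G_1\supset\cdots$ with intersection $\{x_*\}$. Their entry times
\[
r_n(z)=\min\{i\ge0:T^iz\in G_n\}
\]
are bounded and locally constant.

An \textbf{$n$-th padding rule} is a family of continuous maps $b_n(\cdot,k)\colon X\to K^{h_n}$, indexed by the integers $k$ with $|k-m_n|\le2$, with the following property. Each $b_n(z,k)$ is a padded orbit whose first entry is active, whose initial point is $T^{r_n(z)}z$, and whose weight is
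\[
k+r_n(T^kz)-r_n(z).
\]
In words, we move both ends of the time interval $[0,k)$ forward to the next visit to $G_n$, and pad the resulting piece of orbit to length $h_n$. It follows that the concatenation $b_n(z,k)\,b_n(T^kz,k')$ is again a padded orbit. The values of the rule are called \textbf{$n$-blocks}, and they form a compact set.

\begin{lemma}\label{lem:blocks}
One can choose the numbers $q_n$, the sets $G_n$, padding rules $b_n$, and clopen sets $F_n$ with $F_n,TF_n,\ldots,T^{m_n-1}F_n$ pairwise disjoint, so that the following holds. Every $(n+1)$-block, with initial point $x$ and weight $M$, is a concatenation
\begin{equation}\label{eq:concat}
b_n(T^{c_0}x,c_1-c_0)\;b_n(T^{c_1}x,c_2-c_1)\;\ldots\;b_n(T^{c_{q-1}}x,c_q-c_{q-1}),
\end{equation}
where $q=q_n$, $0=c_0<\dots<c_q=M$, and
\begin{enumerate}
\item[(B1)] $c_1=m_n$, $c_{q-1}=M-m_n$ and $|M-m_{n+1}|\le q$;
\item[(B2)] every $i\in[0,M]$ with $T^ix\in G_{n+1}$ is one of the $c_j$;
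\item[(B3)] outside an exceptional set of at most $2^{-n}q$ indices, every $0\le j<q$ satisfies $c_{j+1}-c_j=m_n$ and $T^{c_j}x\in F_n$.
\end{enumerate}
If $X$ is topologically loosely Kronecker, we can also arrange the following, with $n$-blocks $\tau_{n,0},\ldots,\tau_{n,q-1}$ that do not depend on the $(n+1)$-block:
\begin{enumerate}
\item[(B4)] for every non-exceptional $j$, each entry of the $j$-th block in \eqref{eq:concat} is within $2^{-n}$ of the corresponding entry of $\tau_{n,j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_0(z,k)$ start at $z$ and consist of $k$ active entries followed by $h_0-k$ pauses. Suppose that $G_n$, $h_n$, $m=m_n$ and $b_n$ are given.

\emph{Choice of parameters.} Since $x_*$ is not periodic, it has a clopen neighbourhood $G_{n+1}\subset G_n$ of diameter at most $2^{-n}$, all of whose return times are at least
\[
R=2^{n+3}(m+1)^2.
\]
Put $\theta=2^{-n-6}/m$. Choose a clopen set $F=F_n$ such that $F,\ldots,T^{m-1}F$ are disjoint and $\mu(F)>1/((1+\theta)m)$. To find it, take a clopen set with very long return times and cut the columns above it into pieces of height $m$. Next choose $0<\delta<\theta$ such that, whenever $z\in F$ and $d(z,z')<\delta$, the point $z'$ lies in $F$ and the blocks $b_n(z,m)$ and $b_n(z',m)$ are entrywise within $2^{-n}$.

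For $y\in X$, let $v_0(y)<v_1(y)<\cdots$ be the times $i\ge0$ with $T^iy\in F$. Consecutive times differ by at least $m$. By unique ergodicity, $v_q(y)/q\to1/\mu(F)$ uniformly in $y$. So we can take a power of two $q=q_n$ so large that, with $V=\lceil3\theta mq\rceil$,
\begin{equation}\label{eq:q}
v_q(y)\le(1+\theta)mq\ \text{ for all }y,\qquad 2+\max r_{n+1}\le V,\qquad 9V\le2^{-n-1}q.
\end{equation}
If $X$ is topologically loosely Kronecker, we also require $mq\ge N(\delta)$, with $N(\delta)$ from Lemma \ref{lem:uniform}, and we put
\[
\tau_{n,j}=b_n(T^{v_j(x_*)}x_*,m).
\]

To define $b_{n+1}(z,k)$, where $|k-mq|\le2$, put
\[
x=T^{r_{n+1}(z)}z,\qquad M=k+r_{n+1}(T^kz)-r_{n+1}(z),\qquad e=M-mq.
\]
Then $x$ and $T^Mx$ lie in $G_{n+1}$, and $|e|\le V\le q$. We find the cuts $c_j$ in two steps.

\emph{Step 1: following a match.} If $X$ is topologically loosely Kronecker, let $y=x_*$ and $N=v_q(y)$, and let $\pi$ be an $(N,\delta)$-match of $y$ with $x$ given by Lemma \ref{lem:uniform}. Otherwise let $y=x$ and $N=v_q(y)$, and let $\pi$ be the identity on $\{0,\ldots,N-1\}$. In both cases the domain and the range of $\pi$ each omit at most $\delta N\le2\theta mq$ integers of $[0,N)$.

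Write $v_j=v_j(y)$, and let $J$ be the set of $j<q$ for which $\pi(v_j)$ is defined. It omits at most $V$ indices. For $j\in J$, let $\alpha_j$ count the integers in $[0,\pi(v_j))$ outside the range of $\pi$, and let $\beta_j$ count the integers in $[0,v_j)$ outside its domain. Since $\pi$ is increasing, $\pi(v_j)-\alpha_j=v_j-\beta_j$. Therefore
\[
s_j:=\pi(v_j)-jm=(v_j-jm+\alpha_j)-\beta_j .
\]
The sequence $v_j-jm$ is nondecreasing, and it lies in $[0,\theta mq]$ by \eqref{eq:q}. So $(s_j)$ is a difference of two nondecreasing sequences in $\{0,\ldots,V\}$.

Apply Lemma \ref{lem:chase} and put $c_j=jm+t_j$. Then $c_0=0$, $c_q=M$, condition (B1) holds, and every gap $c_{j+1}-c_j$ is within $1$ of $m$. For all but $2^{-n-1}q$ indices we have $c_j=\pi(v_j)$ and $c_{j+1}=c_j+m$. For these indices,
\begin{equation}\label{eq:good}
c_{j+1}-c_j=m\quad\text{and}\quad d(T^{c_j}x,T^{v_j}y)<\delta .
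\end{equation}

\emph{Step 2: cutting at the visits to $G_{n+1}$.} For each $i\in[0,M]$ with $T^ix\in G_{n+1}$, let $j(i)$ be the largest index with $c_{j(i)}\le i$, and put $D(i)=i-c_{j(i)}$. Then $0\le D(i)\le m$, $j(0)=0$ and $j(M)=q$. If $i<i'$ are two such times, then
\begin{equation}\label{eq:apart}
j(i')-j(i)\ge\frac{R-m}{m+1}>2m+2.
\end{equation}
For each such $i$ with $0<i<M$, add $\max\{0,D(i)-|j-j(i)|\}$ to every $c_j$. This moves the cut with index $j(i)$ to $i$. It affects only the intervals $[c_j,c_{j+1})$ with $j(i)-m\le j<j(i)+m$, and changes their lengths by at most $1$.

By \eqref{eq:apart}, different times $i$ affect different intervals, and the first and last intervals are unaffected. The new cuts therefore satisfy (B1) and (B2), and all gaps are within $2$ of $m$. There are at most $M/R\le q(m+1)/R$ times $i$ to treat, so at most $2mq(m+1)/R\le2^{-n-2}q$ intervals are affected. Thus \eqref{eq:good} still holds for all but $2^{-n}q$ indices. As $T^{v_j}y\in F$, the choice of $\delta$ gives (B3), and also (B4) in the loosely Kronecker case.

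\emph{The new rule.} Since $r_n$ vanishes at $x$ and at $T^Mx$, the concatenation \eqref{eq:concat} is a padded orbit of length $h_{n+1}$ with initial point $x$, weight $M$ and an active first entry. We take it as $b_{n+1}(z,k)$.

It remains to make this choice continuous in $z$. The sets $G_{n+1}$ and $F$ are clopen and the inequality in \eqref{eq:good} is strict. Hence the cuts found for $z$ satisfy all the required conditions for every point near $z$. We may therefore use the same cuts throughout each atom of a finite clopen partition of $X$. Then $b_{n+1}(\cdot,k)$ is continuous.
\end{proof}

\subsection{The structure and equivalence theorems}

\begin{proposition}\label{prop:W}
Let $(X,T)$ be an infinite strictly ergodic TDS and let $t\in(0,1)$ be a dyadic rational. There are a strictly ergodic Cantor system $(W,S)$, an almost one-to-one factor map $\chi\colon W\to\Z_2$ onto the dyadic odometer, a clopen set $A\subset W$ of measure $t$, and a slim factor map $\varphi\colon W_A\to X$. If $X$ is topologically loosely Kronecker, then $\chi$ can be taken slim as well.
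\end{proposition}

\begin{proof}
By Lemma \ref{lem:slim} we may assume that $X$ is a Cantor system. Apply Lemma \ref{lem:blocks} with $m_0/h_0=t$.

For $o\in\Z_2$, call an interval $[i,i+h_n)$ \emph{aligned} if $o+i\equiv0\pmod{h_n}$. Let $\Omega_n\subset K^\Z\times\Z_2$ consist of the pairs $(\omega,o)$ such that $\omega=(x_i,a_i)_{i\in\Z}$ is a padded orbit which shows an $n$-block on each aligned interval of length $h_n$. This set is compact and invariant under $S(\omega,o)=(\sigma\omega,o+1)$, where $\sigma$ is the shift. It is nonempty, because the blocks $b_n(T^{jm_n}x_*,m_n)$, $j\in\Z$, concatenate to a padded orbit. By \eqref{eq:concat} we have $\Omega_{n+1}\subset\Omega_n$.

Let $W$ be a minimal subset of $\bigcap_n\Omega_n$, and put
\[
\chi(\omega,o)=o,\qquad A=\{(\omega,o)\in W:a_0=1\},\qquad\varphi(\omega,o)=x_0 .
\]
The set $A$ is clopen and nonempty, and $\varphi\circ S_A=T\circ\varphi$ on $A$. By minimality of their targets, $\chi$ and $\varphi\colon W_A\to X$ are onto. In particular, $W$ is infinite, minimal and zero-dimensional, so it is a Cantor system.

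\emph{Both maps are almost one-to-one.} Suppose that $o=0$. For every $n$, one $(n+1)$-block ends at position $-1$ and another begins at position $0$. Thus $x_0\in G_{n+1}$ for all $n$, that is, $x_0=x_*$. By (B1), the restriction of $\omega$ to $[-h_n,h_n)$ is
\[
b_n(T^{-m_n}x_*,m_n)\,b_n(x_*,m_n).
\]
This determines $\omega$, so $\chi^{-1}(0)$ is a singleton.

Now suppose that $a_0=1$ and $x_0=x_*$. Write the aligned $(n+1)$-block containing position $0$ as in \eqref{eq:concat}, and let $i$ be the number of its active entries before that position. Then $i<M$ and $T^ix=x_*$, so $i=c_j$ for some $j<q$ by (B2). The $j$-th block in \eqref{eq:concat} is preceded by $c_j+r_n(T^{c_j}x)=i$ active entries, and its first entry is active. So it begins at position $0$, which means that $o\equiv0\pmod{h_n}$. This holds for all $n$, hence $o=0$. Thus $\varphi^{-1}(x_*)$ is a singleton too.

\emph{The system $W$ is uniquely ergodic and $\varphi$ is isomorphic.} For $z\in F_n$, the active entries of $b_n(z,m_n)$ list the points $T^iz$ with
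\[
r_n(z)\le i<m_n+r_n(T^{m_n}z).
\]
The function $i\mapsto i+r_n(T^iz)$ is nondecreasing, and visits to $F_n$ are at least $m_n$ steps apart. So no point of $X$ is listed for two different $z\in F_n$. There is therefore a Borel map $g_n\colon X\to\Z/h_n\Z$ such that $g_n(x')=i$ whenever $(x',1)$ is the entry with index $i$ in a block $b_n(z,m_n)$ with $z\in F_n$. Put
\[
E_n=\{(\omega,o)\in A:g_n(x_0)\not\equiv o\pmod{h_n}\}.
\]
By (B3), every orbit visits $E_n$ with upper frequency at most $2^{-n}$. Hence $\lambda(E_n)\le2^{-n}$ for every invariant probability measure $\lambda$ on $W$. Let $W_0$ be the set of points whose orbits avoid $\limsup_nE_n$. By the Borel-Cantelli lemma, it has full measure for every such $\lambda$.

We claim that $\varphi$ is injective on $A\cap W_0$. On this set, $x_0$ determines $o$ through the values $g_n(x_0)$ for large $n$. Let $(i_k)_{k\in\Z}$ enumerate the active positions in increasing order, with $i_0=0$. The same observation at the point $S^{i_k}(\omega,o)$ shows that $T^kx_0$ determines $o+i_k$. So $x_0$ determines every $i_k$, and hence $\omega$.

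Every $S_A$-invariant probability measure is carried by $A\cap W_0$ and projects to $\mu$. By the claim, there is only one such measure, and $\varphi$ is an isomorphism for it. Thus $W$ has a unique invariant measure $\lambda$, and $\varphi$ is slim. By (B1), the proportion of active entries in an $(n+1)$-block is within $1/h_n$ of $t$. Hence $\lambda(A)=t$.

\emph{In the loosely Kronecker case, $\chi$ is isomorphic.} Let $(\omega,o)$ and $(\omega',o)$ belong to $W$. By (B4), on each aligned interval of length $h_{n+1}$ we have $d(\omega_i,\omega_i')\le2^{1-n}$ outside a proportion $2^{1-n}$ of the positions. So the average of $d(\omega_i,\omega_i')$ over that interval is at most $2^{2-n}$. Let $\lambda_2$ be the relatively independent self-joining of $\lambda$ over the odometer. By the ergodic theorem,
\[
\int d(\omega_0,\omega_0')\,d\lambda_2\le2^{2-n}\qquad\text{for every }n.
\]
Since $\lambda_2$ is invariant, it is carried by the diagonal. The conditional measures of $\lambda$ over the odometer are therefore point masses, and $\chi$ is isomorphic.
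\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Theorem \ref{thm:GRK} and Proposition \ref{prop:W} show that (1) implies (2). Theorem \ref{thm:DG} shows that (2) implies (3). Assume (3). By Theorem \ref{thm:DG}, the first return system in question is strictly ergodic and its measure is induced from a group rotation. By Theorem \ref{thm:GRK} it is topologically loosely Kronecker, and so is its factor $X$.
\end{proof}

\begin{theorem}\label{thm:equivalence}
Any two infinite minimal topologically loosely Kronecker TDSs $X$ and $Y$ are almost Kakutani equivalent. The two clopen sets in the definition can be given the same measure, equal to any prescribed dyadic rational in $(0,1)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:W} to $X$ and to $Y$ with the same $t$. We obtain slim extensions $W'$ and $W''$ of the odometer, with clopen sets $A'$ and $A''$. Let $W$ be the minimal subset of $W'\times_{\Z_2}W''$. By Lemma \ref{lem:slim}(3), it is a slim extension of both $W'$ and $W''$. Let $A,B\subset W$ be the preimages of $A'$ and $A''$. Both have measure $t$. By Lemma \ref{lem:slim}(1) and (2), the compositions $W_A\to W'_{A'}\to X$ and $W_B\to W''_{A''}\to Y$ are slim.
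\end{proof}

\section{Systems that are not loosely Kronecker}\label{sec:other}

Fix a MPS that is not loosely Kronecker, and a strictly ergodic Cantor model $(X,T)$ of it with measure $\mu$. We shall build other models by inserting rare but very long repetitions. The scales at which the repetitions occur will tell the models apart.

A \textbf{code} is a continuous map $g$ from $X$ to a finite alphabet. We write $L_N(g)$ for the set of its names of length $N$. A word $v$ has \textbf{period at most $p$} if, for some $1\le p'\le p$, we have $v_i=v_{i+p'}$ whenever both sides are defined. For a finite-valued measurable $g$ put
\[
\Delta_n(g)=\iint\fbar_n\big(g^{[n]}(x),g^{[n]}(y)\big)\,d\mu(x)\,d\mu(y).
\]

\begin{lemma}\label{lem:far}
There are a code $\kappa_1\colon X\to\Lambda_1$ and $\gamma>0$ with the following property. Let $g\colon X\to\Lambda_1$ be a code with $\mu(g\ne\kappa_1)\le\gamma$, and let $p\ge1$. If $\ell$ is large enough, then $\ed(u,v)>\gamma\ell$ for every $u\in L_\ell(g)$ and every word $v$ of period at most $p$.
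\end{lemma}

\begin{proof}
The sequence $n\Delta_n(g)$ is subadditive, so $\Delta_n(g)$ converges to its infimum. If this infimum were zero for every $g$, then Fubini's theorem and Markov's inequality would give the condition of Theorem \ref{thm:katok}. So there is a measurable $g_0$ with $\inf_n\Delta_n(g_0)=7\gamma>0$. Choose a code $\kappa_1$ with $\mu(\kappa_1\ne g_0)\le\gamma$. Since
\[
|\Delta_n(g)-\Delta_n(g_0)|\le2\mu(g\ne g_0),
\]
every $g$ as in the statement satisfies $\Delta_n(g)\ge3\gamma$ for all $n$.

Fix $n>2p/\gamma$. Suppose that $u\in L_\ell(g)$, that $v$ has period at most $p$, and that $\ed(u,v)\le\gamma\ell$. Match $u$ with $v$ along a longest common subsequence. For $0\le i\le\ell-n$, let $u^i$ be the subword of $u$ of length $n$ starting at $i$. Let $v^i$ be the shortest subword of $v$ containing the letters matched with $u^i$, and put $e_i=\ed(u^i,v^i)$. An unmatched letter of $u$ lies in at most $n$ of the $u^i$, and an unmatched letter of $v$ lies in at most $n$ of the $v^i$. Hence $\sum_ie_i\le n\gamma\ell$.

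After deleting at most $p$ initial letters of $v^i$, one of the words $v^i,v^j$ is a prefix of the other. Their original lengths differ by at most $e_i+e_j$. So $\ed(v^i,v^j)\le2p+e_i+e_j$, and
\[
\frac1{(\ell-n+1)^2}\sum_{i,j}\ed(u^i,u^j)\le2p+\frac{4n\gamma\ell}{\ell-n+1}.
\]
As $\ell\to\infty$, the right side tends to a limit below $5\gamma n$. By unique ergodicity, the left side tends to $2n\Delta_n(g)\ge6\gamma n$, uniformly in $u\in L_\ell(g)$. This is impossible for large $\ell$.
\end{proof}

The next lemma creates repetitions without creating new short words.

\begin{lemma}\label{lem:powers}
For every code $f$ and every $N$ there is $p$ with the following property. For all $k\ge1$ and $\eta>0$ there is a code $f'$, with the same alphabet, such that $\mu(f'\ne f)\le\eta$, $L_N(f')\subset L_N(f)$, and $L_k(f')$ contains a word of period at most $p$.
\end{lemma}

\begin{proof}
Fix $w\in L_N(f)$ and let $U=\{x:f^{[N]}(x)=w\}$. Cutting the two-sided $f$-names at the visits to $U$ produces a finite set $\mathcal R$ of return words. Let $p$ be their maximal length.

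For $r\in\mathcal R$, the word $rw$ is an $f$-name and begins with $w$. By induction, $r_1\ldots r_iw$ begins with $w$ for any $r_1,\ldots,r_i\in\mathcal R$. So in any two-sided concatenation of return words, each of them is followed by $w$. Every subword of length $N$ of such a concatenation therefore lies in some $rw$, and belongs to $L_N(f)$.

Put $Q=k|\mathcal R|$. Choose a nonempty clopen $U'\subset U$ with return times greater than $pQ$ and with $pQ\mu(U')\le\eta$. After each visit to $U'$, sort the next $Q$ return words according to a fixed order on $\mathcal R$. Let $f'(x)$ be the letter at position $0$ of the modified name of $x$. This is a code whose names are concatenations of return words, and $\mu(f'\ne f)\le pQ\mu(U')$. In each sorted stretch, some return word occurs at least $k$ times in a row.
\end{proof}

\begin{theorem}\label{thm:many}
Every MPS which is not loosely Kronecker has continuum many strictly ergodic models, no two of which are almost Kakutani equivalent.
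\end{theorem}

\begin{proof}
\emph{A tree of codes.} Take $\kappa_1$ and $\gamma$ from Lemma \ref{lem:far}. For $j\ge2$, choose codes $\kappa_j\colon X\to\Lambda_j$ whose level sets have diameter at most $1/j$. For each binary word $s$ of length $j-1$ we define a code
\[
f_s\colon X\to\Lambda_1\times\dots\times\Lambda_j,
\]
starting with $f_\emptyset=\kappa_1$. Put $N_0=k_0=0$ and $\eta_0=\gamma$. Given the finitely many $f_s$ with $|s|=j-1$, we make the following choices in order, so that they work for all these $s$.
\begin{enumerate}
\item[(i)] Take $N_j\ge\max\{j,N_{j-1},k_{j-1}\}$ with the following property. For $i\le j$, the frequencies of any word of length at most $j$ over $\Lambda_1\times\dots\times\Lambda_i$ in the projections of any two words of $L_{N_j}(f_s)$ differ by at most $1/j$. This is possible by unique ergodicity.
\item[(ii)] Take $0<\eta_j\le\eta_{j-1}/2$ such that each word in $L_{N_j}(f_s)$ has probability greater than $2N_j\eta_j$.
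\item[(iii)] Take $p_j$ as in Lemma \ref{lem:powers} for $f_s$ and $N_j$.
\item[(iv)] Take $M_j\ge j$ such that the conclusion of Lemma \ref{lem:far} holds with $\ell=M_j$ and $p=jp_j$ for the first coordinate of $f_s$. That coordinate differs from $\kappa_1$ on a set of measure at most $\sum_{1\le i<j}\eta_i\le\gamma$, so the lemma applies. Put $k_j=jM_j$.
\item[(v)] Take $f_s'$ from Lemma \ref{lem:powers} with $k=k_j$ and $\eta=\eta_j$, and put
\[
f_{s0}=(f_s,\kappa_{j+1}),\qquad f_{s1}=(f_s',\kappa_{j+1}).
\]
\end{enumerate}

\emph{The models.} Let $\xi=(\xi_j)_{j\ge1}\in\{0,1\}^\N$. Since $\sum_j\eta_j<\infty$, the value at almost every point is modified only finitely often. The codes along $\xi$ thus converge almost everywhere to a map $f_\xi\colon X\to\Lambda=\prod_j\Lambda_j$. For almost every $x$, the $j$-th coordinate of $f_\xi(x)$ equals $\kappa_j(x)$ for all large $j$. So $f_\xi$ is injective on a set of full measure. Let $\mu_\xi$ be the law of $(f_\xi(T^ix))_{i\in\Z}$, and let $X_\xi\subset\Lambda^\Z$ be its support, equipped with the shift. Then $(X_\xi,\mu_\xi)$ is isomorphic to $(X,\mu)$.

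Let $s=\xi_1\ldots\xi_{j-1}$. We claim that
\begin{equation}\label{eq:language}
\{\text{words of length $N_j$ in the first $j$ coordinates of $X_\xi$}\}=L_{N_j}(f_s).
\end{equation}
No step from the $j$-th on creates a new word of this length in these coordinates, which gives one inclusion. The first $j$ coordinates of $f_\xi$ differ from $f_s$ on a set of measure at most $2\eta_j$, so (ii) gives the other.

By (i) and \eqref{eq:language}, any two invariant measures on $X_\xi$ agree on every cylinder. Being the support of its only invariant measure, $X_\xi$ is minimal. It is thus a strictly ergodic model of our MPS. Since $N_{j+1}\ge k_j\ge M_j$, equation \eqref{eq:language} at stage $j+1$ also gives the following two properties.
\begin{enumerate}
\item[(P0)] If $\xi_j=0$, then $\ed(u,v)>\gamma M_j$ for every word $u$ of length $M_j$ in the first coordinate of $X_\xi$ and every word $v$ of period at most $jp_j$.
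\item[(P1)] If $\xi_j=1$, then some word of length $k_j$ in the first $j$ coordinates of $X_\xi$ has period at most $p_j$.
\end{enumerate}

\emph{Inequivalence.} Let $\xi,\zeta\in\{0,1\}^\N$ satisfy $\xi_j=1$ and $\zeta_j=0$ for infinitely many $j$. Suppose that $(W,S)$ is strictly ergodic, that $A,B\subset W$ are nonempty and clopen, and that
\[
\varphi\colon W_A\to X_\xi,\qquad\psi\colon W_B\to X_\zeta
\]
are factor maps with $\varphi$ isomorphic. We derive a contradiction.

Let $C$ bound the return times to $A$ and to $B$. For $a\in A$, follow the orbit of $a$ from time $0$ until just before its first return to $A$. At each visit to a point $b\in B$, record the first coordinate of the letter $\psi(b)_0$. This gives a possibly empty word $\Phi(a)$ of length at most $C$, which is locally constant in $a$. For any $\ell$, the word
\[
u=\Phi(a)\Phi(S_Aa)\ldots\Phi(S_A^{\ell-1}a)
\]
occurs in the first coordinate of $X_\zeta$ and has length at least $\lfloor\ell/C\rfloor$.

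Since $\varphi$ is isomorphic, $\Phi$ agrees almost everywhere with a measurable function of $\varphi$. So there is a locally constant map $\Psi$ from $X_\xi$ to words of length at most $C$ such that the clopen set
\[
E=\{a\in A:\Phi(a)\ne\Psi(\varphi(a))\}
\]
has measure less than $\gamma/(2C^2)$ in $W_A$. For some $j_0$, the map $\Psi$ depends only on the first $j_0$ coordinates of the letters at positions $-j_0,\ldots,j_0$.

Take a large $j\ge\max\{C,j_0\}$ with $\xi_j=1$ and $\zeta_j=0$, and put $\ell=CM_j$. For large $j$ we have $\ell+2j_0\le k_j$. By (P1) and surjectivity of $\varphi$, there is $a\in A$ such that the first $j$ coordinates of $\varphi(a)$ have period at most $p_j$ on $[-j_0,\ell+j_0)$. The word
\[
v=\Psi(\varphi(a))\,\Psi(\varphi(S_Aa))\ldots\Psi(\varphi(S_A^{\ell-1}a))
\]
then has period at most $Cp_j\le jp_j$.

By unique ergodicity of $W_A$, if $j$ is large then at most $\gamma\ell/(2C^2)$ of the points $a,\ldots,S_A^{\ell-1}a$ lie in $E$. Each of them contributes at most $2C$ to $\ed(u,v)$. Hence
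\[
\ed(u,v)\le\gamma\ell/C=\gamma M_j.
\]
The prefix of $u$ of length $M_j$ is then within distance $\gamma M_j$ of some prefix of $v$. This contradicts (P0) for $\zeta$.

It follows that $X_\xi$ and $X_\zeta$ are not almost Kakutani equivalent whenever $\xi$ and $\zeta$ differ in infinitely many places. There are continuum many sequences any two of which differ in this way.
\end{proof}

\begin{remark}
The proof did not use that the extensions are almost one-to-one. So Theorem \ref{thm:main} remains true if slim extensions are replaced by arbitrary isomorphic ones.
\end{remark}

\section{Examples and applications}\label{sec:examples}

\subsection{Examples}
Many topologically loosely Kronecker systems are collected in \cite[\S6.1]{GRK}. By Theorem \ref{thm:equivalence}, the following are all almost Kakutani equivalent to each other: infinite minimal rotations and nilsystems, Sturmian subshifts, the Morse and Chacon subshifts, and infinite strictly ergodic codings of interval exchanges. So are time-one maps of horocycle flows on compact hyperbolic surfaces, by Ratner's theorem \cite{Rat}, and all other strictly ergodic models of these systems.

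\begin{remark}\label{rem:sharp}
The extensions in Theorem \ref{thm:equivalence} cannot be omitted. First return systems of one Cantor minimal system have isomorphic dimension groups \cite{GPS}. This group is $\Z^2$ for a Sturmian subshift and $\Z[1/2]$ for the dyadic odometer.

The change of time cannot be omitted either, even for two models of the same MPS. By Lehrer's theorem \cite{Leh}, an irrational rotation has a topologically mixing strictly ergodic model $X$. If $X$ and the rotation had a common slim extension, then $X$ would be mean equicontinuous. By Theorem \ref{thm:DG} it would have a nontrivial equicontinuous factor, which mixing excludes.
\end{remark}

\subsection{Erasing a letter}
Let $X\subset\Sigma^\Z$ be a subshift and let $*$ be a letter not in $\Sigma$.

\begin{corollary}\label{cor:erase}
If $X$ is infinite and minimal, the following are equivalent:
\begin{enumerate}
\item the maximum of $\ed(u,v)$ over words $u,v$ of length $n$ in $X$ is $o(n)$;
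\item there is a mean equicontinuous Toeplitz subshift $Y\subset(\Sigma\cup\{*\})^\Z$ such that erasing $*$ from the points of $Y$ gives exactly the points of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (1) says that $X$ is topologically loosely Kronecker. One direction is Lemma \ref{lem:uniform}. For the other, an alignment leaving $o(n)$ letters unmatched also matches all but $o(n)$ of the subwords of any fixed length.

If (2) holds, then $X$ is a factor of the first return system of $Y$ to $\{y:y_0\ne*\}$, and Theorem \ref{thm:structure} gives (1).

If (1) holds, take $W$, $A$, $\varphi$ and $\chi$ from Proposition \ref{prop:W}. Label a point $w\in A$ by $\varphi(w)_0$, and label all other points by $*$. The label sequences of orbits form a subshift $Y$, and erasing $*$ gives $X$. Being a factor of $W$, the subshift $Y$ is minimal and mean equicontinuous. Let $\{w_*\}$ be a singleton fibre of $\chi$. Each neighbourhood of $w_*$ contains the whole $S^{2^n}$-orbit of $w_*$ for some $n$. So the label sequence of $w_*$ is a Toeplitz sequence.
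\end{proof}

\subsection{The smallest class}
Katok \cite{Kat} showed that the loosely Kronecker class lies below every other Kakutani class in the factor order. The same holds topologically, and this gives one more characterisation.

\begin{corollary}
An infinite minimal TDS $Y$ is topologically loosely Kronecker if and only if every infinite strictly ergodic TDS is almost Kakutani equivalent to a strictly ergodic extension of $Y$.
\end{corollary}

\begin{proof}
Let $Y$ be topologically loosely Kronecker and let $X$ be infinite and strictly ergodic. Apply Proposition \ref{prop:W} to $X$ and to $Y$, obtaining $(W',A')$ and $(W'',A'')$. The map $W''\to\Z_2$ is slim. By Lemma \ref{lem:slim}(3), the minimal subset $W$ of $W'\times_{\Z_2}W''$ is a slim extension of $W'$. Let $A,B\subset W$ be the preimages of $A'$ and $A''$. Then $W_A$ is a slim extension of $X$, so $X$ is almost Kakutani equivalent to $W_B$. The latter has $Y$ as a factor.

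For the converse, apply the assumption to the dyadic odometer. Then $Y$ is a factor of a strictly ergodic TDS whose measure is loosely Kronecker, and Theorem \ref{thm:GRK} applies.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:slim}]
(1) A composition of isomorphisms is an isomorphism. Let $Z\to Y\to X$ be almost one-to-one maps. The points of $Y$ with a single preimage in $Z$ form a residual set. So do the points of $Y$ that make up a whole fibre over $X$. A point in both sets gives a singleton fibre of the composition.

(2) The systems $W'$ and $W$ are towers over the two first return systems, and $\varphi$ preserves the height function and the levels. Unique ergodicity, injectivity on a set of full measure, and the existence of a singleton fibre therefore pass between the towers and their bases.

(3) Denote the maps by $\varphi\colon Z\to Y$ and $\varphi'\colon Z'\to Y$. Any invariant measure on the fibre product has the invariant measures of $Z$ and $Z'$ as marginals. It is thus carried by the graph of $\varphi^{-1}\circ\varphi'$, where $\varphi^{-1}$ is the measurable inverse. So the measure is unique, and the projection to $Z'$ is an isomorphism. Its support is the only minimal subset. If $\varphi^{-1}(y)$ is a singleton, then so is the fibre over any $z'$ with $\varphi'(z')=y$.

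(4) Choose a countable base $(U_k)$ of open sets in $X$ whose boundaries have measure zero. Let $Z$ be the closure in $X\times\{0,1\}^{\N\times\Z}$ of the set of points
\[
\big(x,(\mathbf 1_{U_k}(T^ix))_{k,i}\big),\qquad x\in X,
\]
with the natural homeomorphism. The fibre over any point outside the null set $\bigcup_{k,i}T^{-i}\partial U_k$ is a singleton. So $Z$ is uniquely ergodic, and its minimal subset is a slim extension of $X$. If $x\ne x'$, there is $k$ with $x\in U_k$ and $x'\notin\overline{U_k}$. Hence the projection of $Z$ to $\{0,1\}^{\N\times\Z}$ is injective. The minimal subset is infinite and zero-dimensional, so it is a Cantor set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relation}]
Symmetry is clear, and reflexivity follows from Lemma \ref{lem:slim}(4). Suppose that we have slim maps
\[
W_A\to X,\qquad W_B\to Y,\qquad W'_{B'}\to Y,\qquad W'_C\to Z .
\]
Let $Q$ be the minimal subset of $W_B\times_YW'_{B'}$. It is a Cantor system, and a slim extension of both $W_B$ and $W'_{B'}$. Let $r,r'\colon Q\to\N$ be the lifts of the return times to $B$ and $B'$. By Lemma \ref{lem:slim}(2), the towers over $Q$ with heights $r$ and $r'$ are slim extensions of $W$ and $W'$. Both are first return systems of the tower $W''$ with height $\max\{r,r'\}$. The preimages of $A$ and $C$ are thus clopen subsets of $W''$, and their first return systems are slim extensions of $X$ and $Z$.
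\end{proof}

\end{document}
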